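\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\RE}{\operatorname{Re}}

\title{An elementary proof of the Asgarli--Yip theorem on maximum cliques in Peisert-type graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Asgarli and Yip proved that the maximum cliques through $0$ in a Peisert-type graph on $\F_{q^2}$ are subspaces, and that under a condition on a multiplicative character the only one containing $0,1$ is $\F_q$. Their proof rests on the direction theorem of Blokhuis, Ball, Brouwer, Storme and Sz\H{o}nyi and on a character sum estimate of Katz. We give a short proof that quotes neither result and uses no form of Weil's bound. It also weakens their hypothesis $p>4.1n^2/\varepsilon^2$, where $q=p^n$, to $p>\min\{16.25/\varepsilon^2,\,325\}$.
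\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

In what follows $q$ is a power of an odd prime $p$, and $\F_q^*$ is the multiplicative group of the field $\F_q$. Multiplicative characters take the value $0$ at $0$.

Van Lint and MacWilliams \cite{vLM78} conjectured, and Blokhuis \cite{Blo84} proved, that $\F_q$ is the only $q$-element subset of $\F_{q^2}$ that contains $0,1$ and has only squares as differences. Asgarli and Yip \cite{AY22} carried this statement over to a class of Cayley graphs whose connection sets need not be groups. The purpose of this paper is to prove their main theorems in a simpler way.

For a set $S=-S$ of nonzero elements of $\F_{q^2}$, the graph $\Cay(\F_{q^2}^+,S)$ joins two elements of $\F_{q^2}$ when their difference lies in $S$. A \emph{clique} is a set of pairwise adjacent vertices. The largest size of a clique in $X$ is written $\omega(X)$, and a clique of that size is called \emph{maximum}. The following notions come from \cite{AY22}.

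\begin{defn}
The graph $\Cay(\F_{q^2}^+,S)$ is of \emph{Peisert type} if $S$ consists of $m\le\frac{q+1}{2}$ cosets of $\F_q^*$ in $\F_{q^2}^*$, one of which is $\F_q^*$. For $\varepsilon>0$, a set $M\subset\mathbb{C}$ is \emph{$\varepsilon$-lower bounded} if $|z_1+\dots+z_k|\ge\varepsilon k$ for all $k\ge1$ and all $z_1,\dots,z_k\in M$.
\end{defn}

The first result is \cite[Theorem 1.2]{AY22}.

\begin{thm}\label{thm:subspace}
A Peisert-type graph $X$ on $\F_{q^2}$ has $\omega(X)=q$, and each of its maximum cliques through $0$ is an $\F_p$-subspace.
\end{thm}

The second strengthens the main result \cite[Theorem 1.3]{AY22}.

\begin{thm}\label{thm:subfield}
Let $X=\Cay(\F_{q^2}^+,S)$ be of Peisert type, and let $\chi$ be a nontrivial multiplicative character of $\F_{q^2}$ for which $\chi(S)$ is $\varepsilon$-lower bounded. Put
\[
\delta=\max\Big\{\varepsilon,\ \frac{1+2\varepsilon}{3+2\varepsilon}\Big\}.
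\]
If $p>1+4/\delta^4$, then $\F_q$ is the only maximum clique of $X$ containing $0,1$. In particular, this holds if $p>16.25/\varepsilon^2$, and it holds if $p>325$.
\end{thm}

The hypothesis in \cite{AY22} is that $q=p^n$ with $n\ge2$ and $p>4.1n^2/\varepsilon^2$. Since $4.1n^2\ge16.4$, Theorem~\ref{thm:subfield} covers every case of that result.

As an application, let $g$ generate $\F_{q^2}^*$ and let $d$ be an even divisor of $q+1$. The \emph{generalized Peisert graph} $GP^*(q^2,d)$ has connection set $\{g^{dk+j}:k\in\mathbb{Z},\ 0\le j<d/2\}$. The case $d=4$ is the Peisert graph. Mullin \cite{Mul09} conjectured that its only maximum clique containing $0,1$ is $\F_q$, and this was proved in \cite{AY22} for $p>8.2n^2$.

\begin{cor}\label{cor:peisert}
Let $d$ be an even divisor of $q+1$. If $p>325$, or if $d=4$ and $p\ge19$, then $\F_q$ is the only maximum clique of $GP^*(q^2,d)$ containing $0,1$.
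\end{cor}

Section~\ref{sect:background} reviews the earlier proofs and outlines the new one. Section~\ref{sect:tools} proves the two tools that we need, and Section~\ref{sect:proofs} deduces the results above.

\section{Background and overview of the paper}\label{sect:background}

\subsection{Earlier proofs}
Blokhuis' theorem was extended by Sziklai \cite{Szi99} to every proper subgroup $S$ of $\F_{q^2}^*$ containing $\F_q^*$. For more general $S$, the proof in \cite{AY22} imports two substantial results. One is the theorem that $q$ points of $AG(2,q)$ determining at most $\frac{q+1}{2}$ directions form a translate of a subspace. It builds on R\'edei's theory of lacunary polynomials \cite{Red73}; it was proved by Blokhuis, Ball, Brouwer, Storme and Sz\H{o}nyi \cite{BBBSS} up to exceptional cases, and completed for odd $q$ by Ball \cite{Bal03}. The other is Reis' bound for character sums over subspaces \cite{Rei22}. This comes from Katz's estimate \cite{Kat89}, and so depends on the Riemann hypothesis over finite fields.

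Later work retains one or both of these inputs. Yip \cite{Yip25} keeps the direction theorem and avoids character sums when $SS^{-1}S^{-1}$ is small. This excludes the Peisert graph, for which $SS^{-1}S^{-1}=\F_{q^2}^*$. Xiong and Yip \cite{XY26} use the direction theorem and a Weil-type bound to treat arbitrary unions of at most $d/2$ cyclotomic classes of index $d\mid(q+1)$, for $p$ large in terms of $n$ and $d$.

\subsection{Outline of the proof and sources of the ideas}
Our proof uses only polynomial algebra over finite fields, orthogonality of characters, and convexity.

We first prove the direction theorem for odd $q$ directly. A differential identity for the R\'edei polynomial shows that parallel secants all contain the same number of points. After that, a single differentiation does the work of the lacunary polynomial lemmas, in every odd characteristic. The R\'edei polynomial and the use of the smallest intersection number go back to \cite{Red73,BBBSS,Bal03}. The closest recent arguments are due to Csajb\'ok and Sziklai. Identity \eqref{eq:ode} below appears, with an extra term and the same derivation, in Csajb\'ok's study of sets with at least $\frac{q+3}{2}$ directions \cite{Csa26}; for fewer directions he quotes \cite{BBBSS,Bal03}. Our last step, a count of double roots, is the one Sziklai \cite{Szi26} uses for $q/2+1$ directions in characteristic $2$.

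The direction theorem is applied twice. Applied to a maximum clique $V$, it gives Theorem~\ref{thm:subspace}. Applied to $V\times V$, as in \cite[Proposition 2.2]{Yip25}, it shows that $V$ has many ratios $\lambda=x/y$. Each ratio makes a short character sum large, and a fourth moment shows that this cannot happen so often. This way of averaging is in the spirit of Burgess \cite{Bur62}.

A fourth moment would normally call for Weil's bound. Here only an \emph{upper} bound is needed for each term, and the essential terms are equal to $q+3-A^2$ with $A$ real. The model is the elementary fact that an elliptic curve over $\F_q$ with trace $a$ has $(q+1)^2-a^2$ points over $\F_{q^2}$. We prove the identity by summing over quadratic polynomials, following the method of Davenport and Hasse \cite{DH35}. The sum $A$ is of the kind known as a Soto-Andrade sum; see \cite{Kab02}.

\section{Main tools}\label{sect:tools}

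\subsection{Number of directions determined by a point set}
By the \emph{slopes} of $U\subset\F_q^2$ we mean the elements $\frac{b-b'}{a-a'}$ of $\F_q$, where $(a,b),(a',b')\in U$ and $a\ne a'$. The vertical direction is not counted.

\begin{thm}[\cite{BBBSS,Bal03}]\label{thm:directions}
Let $U\subset\F_q^2$ be a set of $q$ points containing the origin, with exactly $N$ slopes. If $1\le N\le\frac{q-1}{2}$, then there is a subfield $K$ of $\F_q$ such that $U$ is a $K$-subspace and $N\ge q/|K|$.
\end{thm}

\begin{proof}
If $U$ is a line, take $K=\F_q$. Assume that it is not, and let $D$ be its set of slopes. Put
\[
R(T,Y)=\prod_{(a,b)\in U}(T-b+aY),\qquad W=R-T^q+T=\sum_{j=1}^{q-1}w_j(Y)T^j .
\]
For $y,t\in\F_q$, the multiplicity of $t$ as a root of $R(T,y)$ is the number of points of $U$ on the line with slope $y$ and intercept $t$. Hence $W(T,y)=0$ exactly when $y\notin D$. In particular $W\neq0$. Each $w_j$ has degree at most $q-j$ and vanishes at the $q-N$ points of $\F_q\setminus D$, so $\deg_TW\le N$.

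\smallskip
\emph{Step 1: a differential identity.} Subscripts $T$ and $Y$ denote partial derivatives. We claim that
\begin{equation}\label{eq:ode}
(Y^q-Y)\,W_Y=W\,R_T .
\end{equation}
As a polynomial in $T$ over $\F_q[Y]$, $R$ has the $q$ distinct roots $\rho=b-aY$. At such a root, $W(\rho,Y)=\rho-\rho^q=a(Y^q-Y)$. Differentiating $R(b-aY,Y)=0$ gives $W_Y(\rho,Y)=R_Y(\rho,Y)=aR_T(\rho,Y)$. So \eqref{eq:ode} holds at $q$ values of $T$. Since $R_T=W_T-1$, both sides have $T$-degree at most $2N-1<q$, and the claim follows.

The left side of \eqref{eq:ode} has $T$-degree at most $\deg_TW$. Therefore $R_T$ does not involve $T$. Write $R_T=\Delta(Y)$.

\smallskip
\emph{Step 2: parallel secants have equal size.} Evaluating $R_T$ at the root belonging to any point $(a,b)\in U$ gives
\[
\Delta(Y)=\prod_{(a',b')\in U\setminus\{(a,b)\}}\big((b-b')-(a-a')Y\big).
\]
Thus the order of vanishing of $\Delta$ at $d\in D$ is the number of other points of $U$ on the line of slope $d$ through $(a,b)$. As $\Delta$ does not depend on $(a,b)$, all lines of slope $d$ that meet $U$ meet it in the same number $k_d>1$ of points. Hence $k_d$ divides $q$, so it is a power of $p$. Moreover,
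\begin{equation}\label{eq:count}
\sum_{d\in D}(k_d-1)\le\deg\Delta\le q-1 .
\end{equation}
Let $s=\min_{d\in D}k_d$ and $E=\{d\in D:k_d=s\}$. Then $3\le s<q$ and $N(s-1)<q$.

\smallskip
\emph{Step 3: the slopes in $E$.} Fix $d\in E$. By Step 2, $R(T,d)=P^s$, where $P$ is a monic divisor of $T^q-T$ of degree $q/s$ with $P(0)=0$. So there is a polynomial $G$ with
\begin{equation}\label{eq:PG}
W(T,d)=P^s-T^q+T=PG,\qquad\text{and hence}\qquad 1=P'G+PG'.
\end{equation}
It follows that $0\le\deg G\le N-q/s$. In particular, $N\ge q/s$.

The polynomial $(P-T^{q/s})^s=W(T,d)-T$ has degree at most $N$, and $p$ divides $q/s$. So $\deg P'<N/s$. Since $(s+1)N\le2(s-1)N<2q$, we get
\[
\deg(P'G)<\frac Ns+N-\frac qs<\frac qs=\deg P .
\]
The second equation in \eqref{eq:PG} now forces $G'=0$, and then $P'G=1$. So $G$ is a nonzero constant, and $P^s-GP=T^q-T$.

Every exponent occurring in $P$ is a power of $s$. Otherwise, let $j$ be the least exception. Then $T^j$ would occur in $GP$, but neither in $P^s$ nor in $T^q-T$. We conclude that $q=s\deg P$ is a power of $s$, and that $w_j(d)=0$ whenever $j$ is not a power of $s$.

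\smallskip
\emph{Step 4: counting roots.} For $d\in D\setminus E$ we have $k_d\ge3s$. If $|E|\le N/2$, the sum in \eqref{eq:count} would be at least $N(2s-1)\ge Ns\ge q$. Hence $|E|>N/2$.

Suppose that $j$ is not a power of $s$. By \eqref{eq:ode}, $(Y^q-Y)w_j'=\Delta w_j$. At $d\in E$, both $\Delta$ and $w_j$ vanish, while $Y^q-Y$ has a simple root. So $w_j'(d)=0$. Counting multiplicities, $w_j$ has at least $(q-N)+2|E|>q$ roots, and therefore $w_j=0$.

All exponents of $T$ in $R$ are thus powers of $s$. With $K=\F_s\subset\F_q$, the map $f\mapsto R(f,Y)$ on $\F_q[Y]$ is $K$-linear. Its kernel is $\{b-aY:(a,b)\in U\}$, so $U$ is a $K$-subspace.
\end{proof}

\subsection{Character sums over a quadratic extension}\label{subsect:sums}
Put $\Omega=\F_{q^2}\setminus\F_q$. In this subsection $\psi$ is a nontrivial multiplicative character of $\F_{q^2}$ that is trivial on $\F_q^*$. We use three simple facts.

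First, invertible fractional linear maps with coefficients in $\F_q$ permute $\Omega$. Second, $\psi(x^q)=\overline{\psi(x)}$, because $x^{q+1}\in\F_q$. So the sum of $\psi(f(\lambda))$ over $\lambda\in\Omega$ is real for every rational function $f$ over $\F_q$ with no pole in $\Omega$. Third, the values of $\psi$ on the $q$ nontrivial cosets of $\F_q^*$ add up to $-1$. For $\gamma\in\Omega$, the set $\gamma+\F_q$ meets each of these cosets once, and so
\begin{equation}\label{eq:line}
\sum_{\beta\in\F_q}\psi(\gamma+\beta)=
\begin{cases}q-1,&\gamma\in\F_q,\\ -1,&\gamma\in\Omega.\end{cases}
\end{equation}

\begin{lem}\label{lem:onesided}
For all $a,b,e\in\F_q$,
\[
H:=\sum_{\lambda\in\Omega}\psi\Big(\frac{(\lambda-a)(\lambda-b)}{\lambda-e}\Big)\le q+3 .
\]
\end{lem}

\begin{proof}
If $e\in\{a,b\}$, then $H=1-q$.

If $a=b\ne e$, an affine substitution lets us take $a=b=0$ and $e=1$. Putting $\lambda=1/\nu$ and conjugating gives $H=\sum_{\nu\in\Omega}\psi(\nu)\psi(1-\nu)$. Given two distinct nontrivial cosets of $\F_q^*$, there is exactly one way to write $1$ as an element of the first plus an element of the second. So the cosets of $\nu$ and $1-\nu$ run once through all such ordered pairs. Hence $H=(-1)^2-\sum_u\psi(u)^2\le q+1$, where $u$ runs over the nontrivial cosets.

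In the remaining case we may take $a=0$, $b=1$ and $e\notin\{0,1\}$. Let $F(\lambda)=\psi(1-\lambda)$. Let $\tau(\lambda)=e/\lambda^q$, an involution of $\F_{q^2}^*$ with $q+1$ fixed points. For $\lambda\in\Omega$ we have $F(\lambda)F(\tau\lambda)=\psi\big(\lambda(\lambda-1)/(\lambda-e)\big)$. For $\lambda\in\F_q^*$ the product is $1$, except that it is $0$ at $\lambda=1$ and $\lambda=e$. Therefore
\[
\sum_{\lambda\in\F_{q^2}^*}F(\lambda)F(\tau\lambda)=H+q-3 .
\]
The sum $A=\sum_{\tau\lambda=\lambda}F(\lambda)$ is real, since $\lambda\mapsto\lambda^q$ permutes the fixed points. Let $\mathcal P$ be the set of unordered pairs $\{\lambda,\mu\}$ in $\F_{q^2}^*$, with $\lambda=\mu$ allowed, whose members are both fixed by $\tau$ or are swapped by $\tau$. Then $|\mathcal P|=\binom{q+2}{2}+\frac{q^2-q-2}{2}=q(q+1)$, and
\begin{equation}\label{eq:pairs}
A^2+(H+q-3)=2\Sigma,\qquad\text{where}\quad \Sigma=\sum_{\{\lambda,\mu\}\in\mathcal P}F(\lambda)F(\mu).
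\end{equation}

To evaluate $\Sigma$, consider the $(q^2-1)q$ polynomials
\[
h(T)=\alpha T^2+\beta T+e\alpha^q,\qquad\alpha\in\F_{q^2}^*,\ \beta\in\F_q .
\]
We have $x^{2q}h(e/x^q)=e\,h(x)^q$ for nonzero $x$ in an algebraic closure. So $x\mapsto e/x^q$ permutes the roots of $h$, and its square $x\mapsto x^{q^2}$ fixes them. The roots therefore form a pair in $\mathcal P$. Two of these polynomials have the same roots exactly when their ratio lies in $\F_q^*$. By counting, every pair in $\mathcal P$ arises from exactly $q-1$ of them.

If $h$ has roots $\lambda,\mu$, then $F(\lambda)F(\mu)=\psi(h(1)/\alpha)$. Also, $\alpha+e\alpha^q=(1-e)\alpha+e(\alpha+\alpha^q)$ lies in $\F_q$ if and only if $\alpha$ does. By \eqref{eq:line},
\[
(q-1)\Sigma=\sum_{\alpha\in\F_{q^2}^*}\overline{\psi(\alpha)}\sum_{\beta\in\F_q}\psi(\alpha+e\alpha^q+\beta)
=q\sum_{\alpha\in\F_q^*}1-\sum_{\alpha\in\F_{q^2}^*}\overline{\psi(\alpha)}=q(q-1).
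\]
Thus $\Sigma=q$, and \eqref{eq:pairs} gives $H=q+3-A^2\le q+3$.
\end{proof}

\begin{prop}\label{prop:moment}
If $K\subset\F_q$ has $s$ elements and $s^2\le q$, then
\[
\sum_{\lambda\in\Omega}\Big|\sum_{t\in K}\psi(\lambda-t)\Big|^4\le4s^2q^2 .
\]
\end{prop}

\begin{proof}
The left side is the sum, over $(t_1,t_2,t_3,t_4)\in K^4$, of the real numbers
\[
\sum_{\lambda\in\Omega}\psi\Big(\frac{(\lambda-t_1)(\lambda-t_2)}{(\lambda-t_3)(\lambda-t_4)}\Big).
\]
At most $3s^2$ quadruples split into two equal pairs, and each of these contributes at most $q^2-q$. In any other quadruple, some entry differs from the other three. Inverting the fraction does not change the sum, so we may assume that this entry is $t_4$. The substitution $\lambda=t_4+1/\mu$ turns the fraction into $\kappa(\mu-u_1)(\mu-u_2)/(\mu-u_3)$, where $\kappa\in\F_q^*$ and $u_i=1/(t_i-t_4)$. By Lemma~\ref{lem:onesided}, the quadruple contributes at most $q+3$. The total is at most
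\[
3s^2(q^2-q)+s^4(q+3)=3s^2q^2+s^4q-3s^2(q-s^2)\le4s^2q^2.\qedhere
\]
\end{proof}

\section{Maximum cliques in a Peisert-type graph}\label{sect:proofs}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:subspace}]
Let $S$ be the connection set, and choose $v\in\F_{q^2}^*\setminus S$. A clique meets each of the $q$ additive cosets of $v\F_q$ at most once, and $\F_q$ is a clique. So $\omega(X)=q$.

Let $V$ be a clique of size $q$ through $0$, and identify $av+b\in\F_{q^2}$ with $(a,b)\in\F_q^2$. Distinct slopes of $V$ correspond to distinct cosets of $\F_q^*$ in $S\setminus\F_q^*$. So $V$ has at most $\frac{q-1}{2}$ slopes. If it has none, then $V=\F_q$. Otherwise Theorem~\ref{thm:directions} applies.
\end{proof}

The second use of Theorem~\ref{thm:directions} is a count of ratios.

\begin{lem}\label{lem:ratios}
Let $V\ne\F_q$ be an $\F_p$-subspace of $\F_{q^2}$ with $|V|=q$ and $1\in V$. Put $\Lambda=\{x/y:x,y\in V,\ y\ne0\}\cap\Omega$. Then $V$ is a vector space over a subfield $K\subset\F_q$ whose order $s$ satisfies
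\[
s^2\le q\qquad\text{and}\qquad|\Lambda|\ge\frac{q^2}{s}-q .
\]
\end{lem}

\begin{proof}
The set $V\times V$ consists of $q^2$ points of the plane over $\F_{q^2}$, and its slopes are the ratios $x/y$. Let $N\geq 1$ be their number. If $N\le\frac{q^2-1}{2}$, take the subfield $K$ of $\F_{q^2}$ given by Theorem~\ref{thm:directions}. Otherwise take $K=\F_p$. In both cases $V$ is a $K$-space and $N\ge q^2/s$, where $s=|K|$. Hence $q$ is a power of $s$, and $K\subset\F_q$. Since $1\in V$ and $V\ne\F_q$, the dimension of $V$ over $K$ is at least $2$, so $s^2\le q$. Finally, at most $q$ ratios lie outside $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subfield}]
The subgroup $\chi(\F_q^*)$ is contained in $\chi(S)$, so its elements cannot sum to $0$. Hence $\chi$ is trivial on $\F_q^*$. Note also that $\varepsilon\le1$.

Suppose that $V\ne\F_q$ is a maximum clique containing $0,1$. By Theorem~\ref{thm:subspace} it satisfies the hypotheses of Lemma~\ref{lem:ratios}. Take $\Lambda$, $K$ and $s$ from that lemma. Since $q\le q^2/s^2$, we have $|\Lambda|\ge q^2(s-1)/s^2$. For $j=1,2$, put
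\[
\phi_j(\lambda)=\Big|\sum_{t\in K}\chi^j(\lambda-t)\Big| .
\]
If $\lambda=x/y\in\Lambda$, then the elements $x-ty=y(\lambda-t)$ with $t\in K$ are nonzero members of $V$, and so they lie in $S$. Moreover, $\phi_j(\lambda)=|\sum_t\chi(x-ty)^j|$. We claim that
\begin{equation}\label{eq:key}
(\delta s)^4\,|\Lambda|\le4s^2q^2 .
\end{equation}

If $\delta=\varepsilon$, then $\phi_1\ge\delta s$ on $\Lambda$ by hypothesis. The same holds if $\chi^2$ is trivial, because then $\chi(S)=\{1\}$. In these cases \eqref{eq:key} follows from Proposition~\ref{prop:moment}.

Otherwise $\delta=\frac{1+2\varepsilon}{3+2\varepsilon}$ and $\chi^2$ is nontrivial. By hypothesis, the convex hull of $\chi(S)$ has distance at least $\varepsilon$ from $0$. Rotating its nearest point to the positive real axis, we find $\zeta$ with $|\zeta|=1$ such that $\RE z\ge\varepsilon$ for all $z\in\zeta\chi(S)$. For such $z$, the inequality $(\RE z-\varepsilon)(1-\RE z)\ge0$ reads
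\[
(2+2\varepsilon)\RE z-\RE(z^2)\ge1+2\varepsilon .
\]
Summing this over $z=\zeta\chi(x-ty)$ for $t\in K$ gives
\[
\theta\phi_1+(1-\theta)\phi_2\ge\delta s\quad\text{on }\Lambda,\qquad\text{where }\theta=\frac{2+2\varepsilon}{3+2\varepsilon}.
\]
By convexity, $\theta\phi_1^4+(1-\theta)\phi_2^4\ge(\delta s)^4$ on $\Lambda$. Proposition~\ref{prop:moment}, applied to $\chi$ and to $\chi^2$, again gives \eqref{eq:key}.

Inserting the lower bound for $|\Lambda|$ into \eqref{eq:key} yields $\delta^4(s-1)\le4$. Hence $p\le s\le1+4/\delta^4$, a contradiction.

It remains to check the two numerical conditions. Since $\delta>1/3$, we have $1+4/\delta^4<325$. If $\varepsilon\ge1/2$, then $\varepsilon^2(1+4/\delta^4)\le\varepsilon^2+4/\varepsilon^2\le16.25$. If $\varepsilon\le1/2$, then
\[
2(1+2\varepsilon)^2-\varepsilon(3+2\varepsilon)^2=2-\varepsilon-4\varepsilon^2-4\varepsilon^3\ge0 ,
\]
so $\delta^2\ge\varepsilon/2$ and $\varepsilon^2(1+4/\delta^4)\le\varepsilon^2+16\le16.25$.
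\end{proof}

\begin{rem}
Some restriction on $p$ is necessary in Theorem~\ref{thm:subfield}; see \cite[Example 2.21]{AY22}. When $\chi(S)=\{1\}$, however, a second moment suffices for every odd $q$. In the notation above, $1+\sum_{t\in K}\chi(\lambda-t)=s+1$ on $\Lambda$. On expanding the square below, each off-diagonal term equals $\sum_{\lambda\in\Omega}\chi(\lambda)=1-q$, so
\[
(s+1)^2|\Lambda|\le\sum_{\lambda\in\Omega}\Big|1+\sum_{t\in K}\chi(\lambda-t)\Big|^2=(s+1)(q-1)(q-s).
\]
This contradicts $|\Lambda|\ge q(q-s)/s$. We thus recover the theorems of Blokhuis and Sziklai for odd $q$, and with them the conjecture of van Lint and MacWilliams.
\end{rem}

\subsection{Application to generalized Peisert graphs}

\begin{proof}[Proof of Corollary~\ref{cor:peisert}]
Since $d\mid(q+1)$, the group generated by $g^d$ contains $\F_q^*$. So the connection set $S$ consists of $\frac{q+1}{2}$ cosets of $\F_q^*$, including $\F_q^*$, and the graph is of Peisert type. Define $\chi$ by $\chi(g)=e^{2\pi i/d}$. Then $\chi(S)$ lies on an arc of length $\pi-2\pi/d$. After a rotation all its real parts are at least $\sin(\pi/d)$, so it is $\sin(\pi/d)$-lower bounded. Theorem~\ref{thm:subfield} now applies for $p>325$. For $d=4$ we have $\delta=1/\sqrt2$, and it applies for $p>17$.
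\end{proof}

\end{document}
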